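\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\LS}{\mathsf{L}}
\newcommand{\WP}{\textup{\textsc{WP}}}
\newcommand{\PowWP}{\textup{\textsc{PowerWP}}}
\newcommand{\Syl}{\textup{\textsc{SylowProduct}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\depth}{depth}

\title{Word problems in almost logarithmic depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiplying $n$ permutations of $n$ points is complete for logarithmic space, and the standard circuits for it have depth $\Theta(\log^2 n)$. We prove that polynomial size and depth $O(\log n\log\log n)$ suffice in every permutation group without large alternating sections, and in particular in every solvable one. The same construction gives uniform circuits of this size and depth for the word problem of every finitely generated contracting self-similar group, and for the power word problem of the Grigorchuk group. For these problems the depth is optimal up to the factor $\log\log n$, and none of them is logspace-complete unless all of logspace has such shallow circuits. In contrast, the power word problem for $\SL_3(\Z)$ is shown to be as hard as identity testing for arithmetic formulas.
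\end{abstract}

\section{Introduction}

The \emph{word problem} of a finitely generated group asks whether a given product of generators is trivial. For many important groups its complexity is confined to a narrow range. Barrington \cite{Bar} proved that it is $\NC^1$-complete for finite non-solvable groups. For the free group $F_2$ it is $\NC^1$-hard \cite{Rob} and belongs to deterministic logspace $\LS$ \cite{LZ}. The same two bounds hold for the Grigorchuk group \cite{BFLW,GZ}.

Lohrey and Wei\ss{} \cite{LW} introduced the \emph{power word problem}, in which factors of the input may carry binary exponents. For free groups and for the Grigorchuk group they reduced it to the ordinary word problem. This leaves the question of where between $\NC^1$ and $\LS$ the word problem itself lies. In terms of circuit depth, the gap is the one between $\log n$ and $\log^2 n$.

For free groups most of the gap is closed by a theorem of Jung \cite{Jung}, which gives depth $O(\log n\log^* n)$ for every finitely generated group of integer matrices. The Grigorchuk group is not linear. Its logspace algorithm multiplies permutations of polynomially many points, and in general this task is complete for $\LS$ \cite{CM}. We show that the task becomes much easier as soon as large alternating groups are excluded. Our results are as follows.
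\begin{itemize}
\item Fix $d$. In a permutation group of degree at most $n$ that does not involve the alternating group $A_d$, a product of $n$ elements can be computed in polynomial size and depth $O(\log n\log\log n)$. The same holds in every group of order at most $n$. Thus, solvable permutation branching programs of polynomial width and length have formulas of size $n^{O(\log\log n)}$. Divide and conquer gives $n^{O(\log n)}$.
\item The word problem of every finitely generated contracting self-similar group has uniform circuits of polynomial size and depth $O(\log n\log\log n)$. Examples are the Grigorchuk group, the Gupta--Sidki groups and the iterated monodromy groups of post-critically finite rational maps \cite{Nek}. The best earlier depth bound that we know is $O(\log^2 n)$, which comes from membership in $\LS$ (see \cite{BFLW}).
\item The word problem and the power word problem of the Grigorchuk group are equivalent to testing products in the Sylow $2$-subgroups of symmetric groups. All three problems have depth $O(\log n\log\log n)$. They are therefore not $\LS$-complete, unless every problem in $\LS$ has this depth.
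\item Identity testing for arithmetic formulas reduces to the power word problem for $\SL_3(\Z)$. The complexity of the power word problem for linear groups is asked for in \cite{LW} and again in \cite{LSW}.
\end{itemize}
We fall short of $\NC^1$ by the factor $\log\log n$. In particular, we do not decide whether the word problem of the Grigorchuk group, or that of $F_2$, is in $\NC^1$. For linear groups we obtain only a lower bound.

\paragraph{Related work.}
Our circuits guess intermediate values and verify them in parallel. This device is classical, and our construction can be read as a strategy in the two-person pebble game of Dymond and Tompa \cite{DT}. Checkpoints at geometrically growing distances occur in Bennett's reversible simulation \cite{Ben}. Charging the cost of a recursion to a quantity that can only decrease resembles Raz's homogenization of formulas \cite{Raz}. The new ingredient is a schedule in which a checkpoint records only a small part of the state, and in which a return to a distant checkpoint is paid for by the part of the state that has become irrelevant.

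Our lower bound for the Grigorchuk group uses its branch structure, as does the $\NC^1$-hardness proof of Bartholdi, Figelius, Lohrey and Wei\ss{} \cite{BFLW}. For inputs given by straight-line programs, which are more general than power words, the word problem for $\SL_3(\Z)$ is equivalent to identity testing for arithmetic circuits \cite[Theorem~4.16]{Loh}. That result and ours both rest on the construction of Ben-Or and Cleve \cite{BC}.

\section{Preliminaries}

Logarithms are to base two, intervals consist of integers, and groups act on the right. A \emph{section of a group} is a quotient of one of its subgroups.

\paragraph{Word problems.}
Let $G$ be a group with a finite generating set $\Sigma$. We always assume that $\Sigma$ is closed under inverses and contains $1$. The set of words over $\Sigma$ that are trivial in $G$ is denoted by $\WP(G)$. An instance of $\PowWP(G)$ consists of words $u_1,\dots,u_m$ and binary integers $x_1,\dots,x_m$. It is positive if $u_1^{x_1}\cdots u_m^{x_m}$ is trivial in $G$.

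\paragraph{Circuits.}
Circuits are built from constants, not-gates, and and- and or-gates of fan-in two. They may have several outputs. A family of polynomial size is \emph{uniform} if it can be constructed in logarithmic space. An \emph{$\NC^1$-reduction} is a many-one reduction computed by a uniform family of logarithmic depth.

\paragraph{Cascades.}
A \emph{cascade} is a sequence of \emph{layers} $(X_1,H_1),\dots,(X_k,H_k)$, where $X_j\subseteq\{0,1\}^{c_j}$ with $c_j\ge1$, and $H_j$ is a group of permutations of $X_j$. Its \emph{width} is $s=c_1+\dots+c_k$, and its \emph{states} are the elements of $X_1\times\dots\times X_k\subseteq\{0,1\}^s$. A \emph{move} is a tuple $f=(f_1,\dots,f_k)$ of maps $f_j\colon X_1\times\dots\times X_{j-1}\to H_j$. It sends the state $(x_1,\dots,x_k)$ to the state whose $j$-th component is
\[
x_j\cdot f_j(x_1,\dots,x_{j-1}).
\]
The moves form the iterated permutational wreath product of the layers.

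The elements of each $H_j$ are encoded by bit strings of a fixed length, and a move is given by the tables of the maps $f_j$. For an integer $\mu\ge1$, the cascade has \emph{cost} $(\mu,S)$ if for every $j$ there are circuits with at most $S$ gates, including inputs, that compute
\begin{itemize}
\item the product $H_j\times H_j\to H_j$ in depth at most $\mu$, and
\item the action $X_j\times H_j\to X_j$ in depth at most $\mu c_j$.
\end{itemize}

We write $W_k$ for the group of moves of the cascade with $k$ layers $(\{0,1\},\Sym(2))$. It is a Sylow $2$-subgroup of $\Sym(2^k)$. The problem $\Syl$ asks, given $k$ and a non-empty list of tables of elements of $W_k$, whether their product is trivial.

\paragraph{Self-similar groups.}
Let $X$ be a finite alphabet with at least two letters, and let $g$ be an automorphism of the rooted tree $X^*$. For $v\in X^*$ the \emph{restriction} $g|_v$ is defined by $(vu)g=(vg)(u\,g|_v)$. We have $(gh)|_v=g|_v\,h|_{vg}$. A group $G$ of automorphisms is \emph{self-similar} if it is closed under restrictions. It is \emph{contracting} if, in addition, there is a finite set $\mathcal N\subseteq G$ such that for every $g\in G$ we have $g|_v\in\mathcal N$ for all sufficiently long $v$.

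The Grigorchuk group $\Gamma$ is a finitely generated infinite $2$-group, and it is contracting on $\{0,1\}^*$. It has a subgroup $B$ of finite index with the following property: for $g\in B$ and $u\in\{0,1\}^*$, the automorphism that acts as $g$ on the subtree at $u$ and trivially elsewhere belongs to $B$. See \cite{BGS,Nek} for these facts.

\section{Results}

We state the results here and give the short proofs. Theorems~\ref{thm:cascade}, \ref{thm:perm}, \ref{thm:grig} and~\ref{thm:linear} are proved in Sections~\ref{sec:cascade}--\ref{sec:linear}. All our upper bounds come from the first one.

\begin{theorem}\label{thm:cascade}
Consider a cascade of width $s$ and cost $(\mu,S)$, and fix a state $z_0$. The state reached from $z_0$ by $n$ given moves is computed by a circuit of size $(n2^sS)^{O(1)}$ and depth
\[
O\bigl((\log n+s)(\mu+\log s)\bigr).
\]
Given the circuits for the layers, it can be constructed in space $O(\log n+s+\log S)$.
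\end{theorem}

For comparison, guessing the whole state in the middle of the sequence and recursing gives depth of order $s\log n$.

\begin{theorem}\label{thm:perm}
For every $d$ there is a constant $c$ with the following property. Let $N\ge4$, and let $G\le\Sym(N)$ either have no section isomorphic to $A_d$ or be regular. Then there is a circuit of size $(nN)^c$ and depth $c\log(nN)\log\log N$ that computes the product of $n$ elements of $G$, each given by its list of images.
\end{theorem}

The circuit depends on $G$, and no uniformity is claimed here. Solvable groups are covered by $d=5$. Every group of order $N$ is covered through its regular representation.

\begin{theorem}\label{thm:contracting}
If $G$ is a finitely generated contracting group, then $\WP(G)$ has uniform circuits of polynomial size and depth $O(\log n\log\log n)$.
\end{theorem}

We need the following standard fact, which also underlies the logspace algorithm.

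\begin{lemma}\label{lem:level}
Let $G$ be finitely generated and contracting. There are constants $t,t'$ such that a product of $n\ge1$ generators is trivial if and only if it fixes all words of length $t\lceil\log n\rceil+t'$.
\end{lemma}

\begin{proof}
Enlarge $\Sigma$ so that it contains $\mathcal N$. Choose $t$ such that $(ab)|_v\in\Sigma$ for all $a,b\in\Sigma$ and $v\in X^t$. Choose $t'\ge1$ such that every non-trivial element of $\Sigma$ moves a word of length $t'$. The restriction of a product of $2m$ generators at a word of length $t$ is a product of $m$ generators. Hence, if $g$ is a product of $n$ generators, all its restrictions at words of length $t\lceil\log n\rceil$ lie in $\Sigma$. If $g$ fixes all words of the stated length, these restrictions are trivial, and so is $g$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contracting}]
Put $k=t\lceil\log n\rceil+t'$ and take the cascade with $k$ layers $(X,\Sym(X))$. It has width $O(\log n)$ and constant cost. A generator $a$ acts on $X^k$ as the move in which $f_j(v)$ is the permutation of $X$ induced by $a|_v$. The generators have only finitely many restrictions, so a finite automaton computes $f_j(v)$ from $a$ and $v$. Each table entry is therefore a function of one input letter, and this function can be found in logarithmic space.

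Apply Theorem~\ref{thm:cascade} in parallel to each of the $|X|^k=n^{O(1)}$ initial states, and test whether all of them are fixed. By Lemma~\ref{lem:level} this decides the word problem.
\end{proof}

For the Grigorchuk group, nothing is lost by passing to the full wreath product.

\begin{theorem}\label{thm:grig}
The problems $\WP(\Gamma)$, $\PowWP(\Gamma)$ and $\Syl$ are equivalent under $\NC^1$-reductions.
\end{theorem}

\begin{corollary}
These three problems have uniform circuits of polynomial size and depth $O(\log n\log\log n)$. Suppose that one of them, or the word problem of some finitely generated contracting group, is $\LS$-hard under $\NC^1$-reductions or $\AC^0$-Turing reductions. Then every language in $\LS$ has circuits of polynomial size and depth $O(\log n\log\log n)$.
\end{corollary}

\begin{proof}
The first statement follows from Theorems~\ref{thm:contracting} and~\ref{thm:grig}. For the second, substitute these circuits into the reduction. Every path of the reduction meets only a bounded number of oracle gates.
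\end{proof}

Groups of integer matrices have even shallower circuits for their word problems, but here binary exponents make a real difference. \emph{Formula identity testing} asks whether a formula with gates $+,\times$, whose leaves are variables or constants $0,\pm1$, defines the zero polynomial over $\Z$.

\begin{theorem}\label{thm:linear}
Formula identity testing is many-one reducible in polynomial time to $\PowWP(\SL_3(\Z))$. Only one fixed matrix needs to carry binary exponents.
\end{theorem}

The problem $\PowWP(\SL_3(\Z))$ lies in $\mathsf{coRP}$ by \cite[Theorem~4.15]{Loh}. By Theorem~\ref{thm:linear}, a polynomial-time reduction to the ordinary word problem, as it exists for free groups, would derandomize formula identity testing.

\section{Proof of Theorem~\ref{thm:cascade}}\label{sec:cascade}

To follow layer $j$ through the sequence of moves, we multiply elements of $H_j$ along a balanced binary tree. Which elements have to be multiplied depends on the earlier layers, and guessing these at every level of the tree is too expensive. Instead, at every $r$-th level we guess the $r$ bits that immediately precede layer $j$, for $r=1,2,4,\dots$. On average this costs $O(\log s)$ bits per level.

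Each guess has to be verified. To verify a bit in a layer that begins $d$ positions before layer $j$, we return to a node at most $4d$ levels higher, where that layer was guessed. This undoes some progress in the tree. In exchange, the verification depends on $d$ fewer bits of the state. A potential function balances the two effects.

\subsection{Levels and checkpoints}

Let $w=2^L$ be the least power of two with $w\ge2s$. Let $b$ be the least positive multiple of $w$ with $2^b\ge n$. Then $w<4s$ and $b\le\log n+w$. After appending identity moves we may assume that there are exactly $2^b$ moves.

A \emph{level} is a number $\ell\in[0,b]$. Put
\[
y(\ell)=\gcd(\ell,w),\qquad
Y(\ell)=\sum_{0\le m<\ell}\bigl(\mu+3y(m)\bigr),\qquad
A=\mu+3L .
\]
Note that $y(0)=y(b)=w$. The set of \emph{checkpoints} of $\ell$ is
\[
C(\ell)=\{\,m\in[\ell,b] : y(m)>y(m')\text{ for all }m'\text{ with }\ell\le m'<m\,\}.
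\]
It contains $\ell$, and along it $y$ takes strictly increasing powers of two as values. The definition gives
\begin{equation}\label{eq:check}
C(\ell-1)\subseteq\{\ell-1\}\cup C(\ell)\quad(\ell\ge1),
\qquad
C(m)\subseteq C(\ell)\quad(m\in C(\ell)).
\end{equation}

\begin{lemma}\label{lem:sum}
Let $\ell\le m$ be levels and let $r\le w$ be a power of two that divides no level in $[\ell,m-1]$. Then $Y(m)\le Y(\ell)+Ar$. In particular, $Y(m)\le Y(\ell)+Ay(m)$ for $m\in C(\ell)$. Moreover, $Y(b)\le2Ab$.
\end{lemma}

\begin{proof}
The levels in $[\ell,m-1]$ have distinct non-zero residues modulo $r$, and $y$ takes the same value on such a level as on its residue. Since $\sum_{i=1}^{r-1}y(i)=\frac r2\log r$, we get $Y(m)-Y(\ell)\le r\mu+\frac32rL\le Ar$. For $m\in C(\ell)$ we may take $r=y(m)$. Finally, $Y(b)=b(\mu+3+\frac32L)\le2Ab$.
\end{proof}

A \emph{block} of level $\ell$ is an interval $I=[a,a+2^\ell]\subseteq[0,2^b]$, where $a$ is divisible by $2^\ell$. We write $a(I)=a$. For $m\ge\ell$, let $I_m$ be the unique block of level $m$ that contains $I$.

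\subsection{Guessing parts of states}

Let $z_i\in\{0,1\}^s$ be the state after $i$ moves. A \emph{cell} is a pair $(i,q)\in[0,2^b]\times[1,s]$. We call $q$ its \emph{position}, and its \emph{value} is the $q$-th bit of $z_i$. Put $p_j=c_1+\dots+c_{j-1}$, so that layer $j$ occupies the positions $p_j+1,\dots,p_j+c_j$.

Let $h_{i,j}\in H_j$ be the element that the $i$-th move applies to layer $j$. It is the entry of the corresponding table that is indexed by the first $p_j$ bits of $z_{i-1}$. For $a\le e$ put $h_j(a,e)=h_{a+1,j}\cdots h_{e,j}$. Then
\begin{equation}\label{eq:act}
(\text{component $j$ of }z_e)=(\text{component $j$ of }z_a)\cdot h_j(a,e).
\end{equation}

For a block $I$ of level $\ell$ and a layer $j$ define the set of cells
\[
K(I,j)=\bigl\{\,(a(I_m),q) : m\in C(\ell),\ \ \max\{0,\,p_j-y(m)\}<q\le p_j\,\bigr\}.
\]
It has at most $1+2+4+\dots+w<2w$ elements. A \emph{guess} for $(I,j)$ is a map $\kappa\colon K(I,j)\to\{0,1\}$. It is \emph{correct} for a given input if it assigns to each cell its value. Guesses will be hard-wired: we build a separate subcircuit for each of them.

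Suppose that a position $q\le p_j$ belongs to layer $j'$, so that $j'<j$. Its \emph{distance} from layer $j$ is $d(j,q)=p_j-p_{j'}$. We have
\begin{equation}\label{eq:dist}
p_j-q+1\le d(j,q)\le p_j\qquad\text{and}\qquad c_{j'}\le d(j,q).
\end{equation}

The next lemma chooses between subcircuits. The order of the selecting bits will matter.

\begin{lemma}\label{lem:select}
Let $R_1,\dots,R_t$ be circuits with one output each. For $\alpha\in\{0,1\}^t$ let $D_\alpha$ be a circuit with $o$ outputs. With $O(2^to)$ further gates one can compute the output of $D_\alpha$, where $\alpha$ is the tuple of outputs of $R_1,\dots,R_t$, in depth at most
\[
\max\Bigl\{3t+\max_\alpha\depth(D_\alpha),\ \max_{1\le i\le t}\bigl(3i+\depth(R_i)\bigr)\Bigr\}.
\]
\end{lemma}

\begin{proof}
For each output use a complete binary tree of copies of $(r\wedge u)\vee(\neg r\wedge v)$. The root is controlled by $R_1$, its children by $R_2$, and so on.
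\end{proof}

\subsection{The circuits}

The potential function is
\[
\Phi(\ell,j)=Y(\ell)+10A\,p_j .
\]

\begin{proposition}\label{prop:main}
Let $I$ be a block of level $\ell$, let $e\in I$, let $j$ be a layer, and let $\kappa$ be a guess for $(I,j)$.
\begin{enumerate}
\item[(a)] There is a circuit $P(I,j,e,\kappa)$ of depth at most $\Phi(\ell,j)$ that outputs $h_j(a(I),e)$ whenever $\kappa$ is correct.
\item[(b)] For $1\le q\le p_j$ there is a circuit $Q(I,j,e,q,\kappa)$ of depth at most $\Phi(\ell,j)-5A\,d(j,q)$ that outputs the value of $(e,q)$ whenever $\kappa$ is correct.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:dist}, all claimed depth bounds are non-negative integers. We prove (a) and (b) simultaneously by induction on the claimed bound. The estimates below show that every subcircuit we use has a strictly smaller bound. Write $\Phi=\Phi(\ell,j)$.

\medskip\noindent\emph{Construction of $P$.}
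Let $\ell=0$. Since $y(0)=w\ge s$, the guess specifies the first $p_j$ bits of $z_{a(I)}$. If $e=a(I)$, the output is the constant identity element. If $e=a(I)+1$, the output is the table entry indexed by these bits, which is a tuple of input gates. (If the bits do not form a valid index, then $\kappa$ is never correct, and we output any constant.) The depth is $0$.

Now let $\ell\ge1$. The element $h_j(a(I),e)$ is a product of at most two elements $h_j(a(J),e')$, where $J$ is one of the two halves of $I$ and $e'\in J$. It suffices to compute each of them in depth $\Phi-\mu$.

By \eqref{eq:check}, every cell of $K(J,j)\setminus K(I,j)$ has the form $(a(J),q)$ with $p_j-y(\ell-1)<q\le p_j$. So there are at most $y(\ell-1)$ such cells. List them by decreasing position. By \eqref{eq:dist}, the $i$-th one has distance at least $i$ from layer $j$. As $a(J)\in I$, its value is computed by $R_i=Q(I,j,a(J),q,\kappa)$, and
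\[
3i+\depth(R_i)\le\Phi-(5A-3)i\le\Phi-\mu .
\]
Each assignment $\alpha$ to these cells, together with $\kappa$, defines a guess $\kappa_\alpha$ for $(J,j)$. Let $D_\alpha=P(J,j,e',\kappa_\alpha)$. Then
\[
3y(\ell-1)+\depth(D_\alpha)\le3y(\ell-1)+\Phi(\ell-1,j)=\Phi-\mu .
\]
Lemma~\ref{lem:select} gives a circuit of depth at most $\Phi-\mu$. If $\kappa$ is correct, then the $R_i$ select the correct guess $\kappa_\alpha$, and the output is $h_j(a(J),e')$.

\medskip\noindent\emph{Construction of $Q$.}
Let $j'$ be the layer containing position $q$,and let $d=d(j,q)$. Let $r$ be the least power of two with $r\ge2d$. Then $r<4d$ and $r\le w$. Let $m$ be the least multiple of $r$ with $m\ge\ell$, and put $J=I_m$. We have $m\in C(\ell)$ and $y(m)\ge2d$. Lemma~\ref{lem:sum} gives $Y(m)\le Y(\ell)+4Ad$.

Layer $j'$ lies within the positions $p_j-d+1,\dots,p_j$. Hence $\kappa$ specifies component $j'$ of $z_{a(J)}$. By \eqref{eq:act} it remains to compute $h_{j'}(a(J),e)$ and to apply it to this constant. The application adds depth at most $\mu c_{j'}\le\mu d$.

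For every guess $\kappa'$ for $(J,j')$ we have $e\in J$ and
\begin{equation}\label{eq:data}
\depth\bigl(P(J,j',e,\kappa')\bigr)\le Y(\ell)+4Ad+10A(p_j-d)=\Phi-6Ad .
\end{equation}
To select the right $\kappa'$, we need the values of the cells in $K(J,j')\setminus K(I,j)$. Since $C(m)\subseteq C(\ell)$, each of them has the form $(a(I_{m'}),q')$, where $m'\in C(m)$ and
\[
p_j-d-y(m')<q'\le p_j-y(m').
\]
On $C(m)$ the function $y$ takes distinct powers of two between $2$ and $2^L$ as values. So there are at most $dL$ such cells.

Consider one of them, and let $d'=d(j,q')$. By \eqref{eq:dist},
\[
d'>y(m')\ge y(m)\ge2d .
\]
By \eqref{eq:check} we have $K(I_{m'},j)\subseteq K(I,j)$. Let $\kappa''$ be the restriction of $\kappa$ to this subset. The value of the cell is computed by $Q(I_{m'},j,a(I_{m'}),q',\kappa'')$. By Lemma~\ref{lem:sum}, the depth of this circuit is at most
\begin{equation}\label{eq:selector}
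Y(\ell)+Ay(m')+10Ap_j-5Ad'\ \le\ \Phi-4Ad'\ \le\ \Phi-8Ad .
\end{equation}
Combine the circuits in \eqref{eq:data} and \eqref{eq:selector} by Lemma~\ref{lem:select}, apply the resulting element of $H_{j'}$, and output the bit in position $q$. The total depth is at most
\[
\Phi-6Ad+3dL+\mu d=\Phi-5Ad .
\]
If $\kappa$ is correct, then so are its restrictions $\kappa''$. Hence the correct guess $\kappa'$ is selected, and the output is the value of $(e,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
Let $I=[0,2^b]$. All cells of $K(I,j)$ have first coordinate $0$, so the correct guess $\kappa$ is determined by $z_0$. The circuit $P(I,j,2^b,\kappa)$ computes $h_j(0,2^b)$, and \eqref{eq:act} yields component $j$ of the final state. The depth is at most
\[
2Ab+10As+\mu s=O\bigl((\log n+s)(\mu+\log s)\bigr).
\]

We build each of the circuits $P(\cdot)$ and $Q(\cdot)$ only once and share it among all its users. Its parameters take $O(b+w)=O(\log n+s)$ bits. Apart from the subcircuits it calls, it consists of at most two selections and one copy of a product or action circuit. Each selection involves fewer than $2w$ cells, so it has $2^{O(s)}S$ gates. The total size is therefore $(n2^sS)^{O(1)}$. The parameters of the called subcircuits are obtained from those of the caller by the arithmetic described above. This gives the space bound.
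\end{proof}

\section{Proof of Theorem~\ref{thm:perm}}\label{sec:perm}

We write $G$ as a group of moves and show that the layers have small cost. We use three known facts, of which the last two depend on the classification of finite simple groups.
\begin{enumerate}
\item[(F1)] A finite primitive group either embeds in the affine group of $\F_p^r$, where $p$ is prime and $p^r$ is its degree, or embeds in $\Aut(T)\wr\Sym(r)$, where its socle is $T^r$ with $T$ non-abelian and simple \cite[Chapter~4]{DM}.
\item[(F2)] A primitive group of degree $m$ without a section $A_d$ has order at most $m^{c'}$, where $c'$ depends only on $d$ \cite{BCP}.
\item[(F3)] A non-abelian finite simple group $T$ satisfies $|\Out(T)|=O(\log|T|)$. It embeds in $\GL_k(\F_p)$ for some prime $p$ and some $k$ with $k\log p=O(\log|T|)$.
\end{enumerate}
For (F3), see the orders of $T$ and $\Out(T)$ in \cite[Chapter~5]{KL}. The embedding is given by permutation matrices for alternating groups, and by the adjoint module, read over the prime field, for groups of Lie type.

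\begin{lemma}\label{lem:matrix}
A non-trivial finite group $H$ that is primitive or simple embeds in some $\GL_D(\F_p)$ with $D\log p=O(\log^2|H|)$.
\end{lemma}

\begin{proof}
If $H$ has prime order or is primitive of affine type, then $H\le\GL_{r+1}(\F_p)$ with $p^r\le|H|$. Otherwise $H\le\Aut(T)\wr\Sym(r)$ with $T$ non-abelian simple and $|T|^r\le|H|$. Induce the representation in (F3) from $T$ to $\Aut(T)$. Its kernel is a normal subgroup that meets $T$ trivially, and so it is trivial. Block monomial matrices now give a faithful representation of the wreath product of dimension $D=rk|\Out(T)|$. We have $D\log p=O(r\log^2|T|)=O(\log^2|H|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Orbits can be treated separately, so assume that $G$ is transitive. Choose a chain of subgroups $G=G_0>G_1>\dots>G_k$ that ends in a point stabilizer. If $G$ is regular, take a composition series. Otherwise take each $G_j$ maximal in $G_{j-1}$. Let $X_j$ be the set of right cosets of $G_j$ in $G_{j-1}$, and let $H_j$ be the permutation group that $G_{j-1}$ induces on $X_j$.

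In the first case $H_j$ is simple and $|H_j|=|X_j|$. In the second, $H_j$ is primitive, and $|H_j|\le|X_j|^{c'}$ by (F2). Encode $X_j$ with $c_j=\lceil\log|X_j|\rceil\le2\log|X_j|$ bits. As $\prod_j|X_j|\le N$, the resulting cascade has width $s\le2\log N$.

The elements of $G$ act as moves; this is the Krasner--Kaloujnine embedding. Indeed, choose a representative $t_j(x)\in G_{j-1}$ for each $x\in X_j$, and identify the state $(x_1,\dots,x_k)$ with the coset $G_k\,t_k(x_k)\cdots t_1(x_1)$. Given $g_0\in G$, define successively
\[
g_j=t_j(x_j)\,g_{j-1}\,t_j(x_jg_{j-1})^{-1}\in G_j .
\]
Then $g_0$ sends $(x_1,\dots,x_k)$ to $(x_1g_0,\dots,x_kg_{k-1})$, and $g_{j-1}$ depends only on $g_0$ and $x_1,\dots,x_{j-1}$.

Encode the elements of $H_j$ as matrices by Lemma~\ref{lem:matrix}. The codes have $(\log N)^{O(1)}$ bits. Iterated addition, multiplication and division with remainder have logarithmic depth \cite{BCH}, so two such matrices can be multiplied in depth $O(\log\log N)$. For the action, compare the input with each of the $2^{O(c_j)}$ pairs in $X_j\times H_j$, and take the disjunction of the tabulated results. This has depth $O(c_j+\log\log N)$. The cost is thus $(\mu,S)$ with $\mu=O(\log\log N)$ and $S=N^{O(1)}$.

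It remains to convert the input permutations into tables. The equation $f_j(x_1,\dots,x_{j-1})=h$ holds if and only if, for each $x\in X_j$, the image of one chosen state with prefix $(x_1,\dots,x_{j-1},x)$ has $j$-th component $xh$. Each of these conditions depends on $\lceil\log N\rceil$ input bits. So the tables are computed in size $N^{O(1)}$ and depth $O(\log N)$ per permutation. Now apply Theorem~\ref{thm:cascade} to all initial states in parallel, and convert the final states back into points by table lookup.
\end{proof}

\section{Proof of Theorem~\ref{thm:grig}}\label{sec:grig}

The word problem is a special case of the power word problem. Conversely, Lohrey and Wei\ss{} \cite[Section~3]{LW} proved that $\PowWP(\Gamma)$ is uniformly $\AC^0$-many-one reducible to $\WP(\Gamma)$ when the generating set contains $1$. Lemma~\ref{lem:level} reduces $\WP(\Gamma)$ to $\Syl$: replace each letter by the table of its action on $\{0,1\}^k$, for a suitable $k=O(\log n)$. It remains to reduce $\Syl$ to $\WP(\Gamma)$.

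The subgroup $B$ is a non-trivial $2$-group, so it contains an involution $\tau$. Fix a word $u$ with $u\tau\ne u$. Let $\iota\colon B\to B$ be the injective homomorphism that sends $g$ to its copy on the subtree at $u$.

Write the elements of $W_{k+1}$ as $(g_0,g_1)\sigma^\varepsilon$, where $g_0,g_1\in W_k$, $\varepsilon\in\{0,1\}$, and $\sigma$ flips the first bit. Define maps $\varphi_k\colon W_k\to B$, starting from the trivial group $W_0$, by
\begin{equation}\label{eq:embed}
\varphi_{k+1}\bigl((g_0,g_1)\sigma^\varepsilon\bigr)
=\iota(\varphi_k(g_0))\cdot\tau\cdot\iota(\varphi_k(g_1))\cdot\tau\cdot\tau^\varepsilon .
\end{equation}

\begin{lemma}
Each $\varphi_k$ is an injective homomorphism.
\end{lemma}

\begin{proof}
The groups $\iota(B)$ and $\tau\iota(B)\tau$ are supported on the disjoint subtrees at $u$ and $u\tau$. They therefore generate their direct product, and conjugation by $\tau$ exchanges the two factors. By induction, $\varphi_{k+1}$ is a homomorphism. The element \eqref{eq:embed} moves $u$ if $\varepsilon=1$. If $\varepsilon=0$, it is trivial only if $\varphi_k(g_0)=\varphi_k(g_1)=1$. So injectivity also follows by induction.
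\end{proof}

Since $B$ has finite index in $\Gamma$, it has a finite generating set $\Delta$, which we take to contain $1$ and $\tau$. Represent the elements $\iota(\delta)$, for $\delta\in\Delta$, by words over $\Delta$ of a common length $t$. Equation \eqref{eq:embed} then defines a word for $\varphi_k(g)$. Its length $\lambda_k$ satisfies $\lambda_0=1$ and $\lambda_{k+1}=2t\lambda_k+3$. Thus $\lambda_k=2^{O(k)}$, which is polynomial in the length $2^k-1$ of the table of $g$.

Every letter of this word depends on at most one bit of the table. That bit and the two possible letters are found in space $O(k)$ by following the recursion and storing, at each step, the position of the letter modulo $t$ within its factor. Hence the word is computed by uniform circuits of constant depth.

Concatenate these words for all tables in the input, and rewrite the letters of $\Delta$ as words of a common length over the generators of $\Gamma$. The circuit does this for each of the logarithmically many possible values of $k$ and selects the right result. The output is trivial in $\Gamma$ if and only if the given product is trivial in $W_k$. \qed

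\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

Let $f\in\Z[y_1,\dots,y_m]$ be given by a formula with at most $n$ nodes, where $n\ge2$ and $m\le n$. Then $f$ has degree at most $n$, and the absolute values of its coefficients sum to at most $2^n$.

For $i\ne j$ let $E_{ij}(v)$ be the elementary $3\times3$ matrix with entry $v$ in position $(i,j)$. By Brent's depth reduction \cite{Bre} and the theorem of Ben-Or and Cleve \cite{BC}, we can compute in polynomial time a product of matrices $E_{ij}(\pm1)$ and $E_{ij}(\pm y_k)$ that equals $E_{13}(f)$. We will substitute for the variables integers that are huge but have short power words.

Let
\[
M=\begin{pmatrix}2&1&0\\1&1&0\\0&0&1\end{pmatrix},
\]
and for $x\ge1$ write the first column of $M^x$ as $(\alpha_x,\beta_x,0)^{\mathsf T}$. Here $\beta_x$ is the Fibonacci number with index $2x$, so $2^{x-1}\le\beta_x\le4^x$. The matrix $U_x=M^xE_{13}(1)M^{-x}$ equals $E_{13}(\alpha_x)E_{23}(\beta_x)$, and therefore
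\[
E_{12}(1)\,U_x\,E_{12}(-1)\,U_x^{-1}=E_{13}(\beta_x).
\]
Inverting and conjugating by signed permutation matrices, we obtain for each $E_{ij}(\pm\beta_x)$ a power word of length $O(1+\log x)$ in which only $M$ carries exponents.

Put $x_k=(4n)^k$ and $N_k=\beta_{x_k}$ for $0\le k\le m$. Then $N_0=1$, and for $k\ge1$
\[
2^nN_{k-1}^n\le2^{3nx_{k-1}}<2^{x_k-1}\le N_k .
\]
We claim that $f\ne0$ implies $f(N_1,\dots,N_m)\ne0$. This is clear for $m=0$. For $m\ge1$, let $D$ be the degree of $f$ in $y_m$. By induction on $m$, the coefficient of $y_m^D$ takes a non-zero integer value at $(N_1,\dots,N_{m-1})$. So the leading term has absolute value at least $N_m^D$. The other terms together have absolute value at most $2^nN_{m-1}^nN_m^{D-1}<N_m^D$. This proves the claim.

Replace each factor $E_{ij}(\pm y_k)$ by the power word for $E_{ij}(\pm N_k)$. The exponents have $O(n\log n)$ bits. The resulting power word evaluates to $E_{13}(f(N_1,\dots,N_m))$, which is trivial if and only if $f=0$. \qed

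\section{Further Research}

The main open question is whether the factor $\log\log n$ can be removed. By Theorem~\ref{thm:grig}, the word problem of the Grigorchuk group is in $\NC^1$ if and only if $\Syl$ is, so its special structure cannot help. For $F_2$, Jung's bound is better than what our method offers, and membership in $\NC^1$ remains open.

Theorem~\ref{thm:perm} excludes classical composition factors of large dimension, because they involve large alternating groups. It would be interesting to know whether a bound on the alternating \emph{composition factors} is enough.

Theorem~\ref{thm:linear} leaves open the power word problem for solvable linear groups. Already for $\Z[1/6]\rtimes\Z^2$ it amounts to testing whether a sum of terms $\pm2^a3^b$ with binary exponents vanishes, and we know no deterministic polynomial-time algorithm for this.

\end{document}
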